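\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newcommand{\cJ}{{\cal J}}
\newcommand{\cF}{{\cal F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Short}{\textsc{Short}}
\newcommand{\Reduce}{\textsc{Reduce}}
\newcommand{\Main}{\textsc{Tree\_Schedule}}
\newcommand{\myparagraph}[1]{\par\smallskip\noindent{\bf #1:~}}

\title{A Constant-Factor Approximation for Call Scheduling and
Spectrum Assignment in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bandwidth reservation in circuit-switched networks and spectrum assignment in
elastic optical networks lead to the same scheduling problem. Each of $n$ calls
occupies a given fraction of the capacity along a given path, for a given time
and without interruption, and the last call should end as early as possible.
For tree networks, the best known approximation ratio has been logarithmic since
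the 1990s.

We give a deterministic polynomial time algorithm with a {\em constant} ratio,
for all trees, bandwidths and durations. Up to the value of the constant, this is
optimal unless P${}={}$NP.

We also compare the optimum with the natural lower bound, the load $L$. A schedule
of length $O(L\log^* n)$ always exists and can be found in polynomial time.
In contrast to paths and stars, however, trees do not admit a bound of $O(L)$:
some instances with unit bandwidths on binary trees require length
$\Omega(L\log^{**} n)$.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A connection in a circuit-switched network holds bandwidth on all the links of
its route at once. When the requests exceed the capacity, some of them must wait.
Choosing the starting times so that all requests are served quickly is the
{\em call scheduling} problem \cite{FMSST95,EJ97a,EJ97b}.

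The same problem arises in elastic optical networks, with frequency in the role
of time. A request needs a contiguous band of a given width, the same band on every
link of its route, and requests that share a link need disjoint bands.
Minimizing the range of frequencies used is the {\em spectrum assignment}
problem \cite{BM19}. When the network is a path, this is the classic
{\em dynamic storage allocation} problem.

In a tree the routes are unique, so all the difficulty lies in the scheduling.
Constant ratios have long been known if the tree is a star, if all durations are
equal, and for dynamic storage allocation. In general, short calls can fragment
the time axis so that no room is left for long ones. The standard remedies are to
run each range of durations separately, or each level of a separator decomposition
of the tree. Either one costs a logarithmic factor. This paper removes that factor.

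\subsection{Problem Statement}

The input is a tree $T$, whose edges have capacity $1$, and a set $\cJ$ of $n$ calls.
A call $j$ consists of
\begin{enumerate}
\item[(1)] a path $P_j$ in $T$ with at least one edge,
\item[(2)] a rational {\em duration} $d_j>0$, and
\item[(3)] a rational {\em bandwidth} $b_j\in(0,1]$.
\end{enumerate}
A {\em schedule} assigns to each call an execution interval $[s_j,s_j+d_j)$, where
$s_j\ge0$. At all times, the calls running on any edge must have total bandwidth at most
$1$. The {\em length}, or makespan, of the schedule is $\max_j(s_j+d_j)$, and $\OPT$ is the
minimum length. A $\rho$-approximation algorithm finds a schedule of length at most
$\rho\cdot\OPT$ in polynomial time.

Spectrum assignment is the case of unit bandwidths and integral durations. In this
case the starting times can be made integral by rounding them down.

The {\em load} of the instance is
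\[
L=\max\Big\{\max_{e}\sum_{j:\,e\in P_j}b_jd_j,\ \max_j d_j\Big\},
\]
and every schedule has length at least $L$.

\subsection{Our Contribution}

We give the first constant-factor approximation for call scheduling in trees
(Section~\ref{sec:main}). The algorithm is deterministic, and its schedule has length
$2\,\OPT+O(L)$. The constant is large, and we have not tried to optimize it.
The previous ratio was $O(\log|V(T)|)$ \cite{FMSST95,EJ97b}. To our knowledge, no
sublogarithmic ratio was known even for spectrum assignment in binary trees. The result
extends to bidirected trees, to networks with several wavelengths, and to calls that
arrive over time.

The known algorithms for paths and stars return schedules of length $O(L)$. We show
that on trees such a schedule may not exist (Section~\ref{sec:load}). The largest value of
$\OPT/L$ over instances with $n$ calls is $O(\log^*n)$ and $\Omega(\log^{**}n)$.
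Here $\log^*n$ is the number of applications of $\log=\log_2$ that bring $n$ to at most $1$,
and $\log^{**}n$ is the number of applications of $\log^*$ that do so.
We do not determine the exact order of growth.

\myparagraph{Techniques}
The algorithm alternates between two steps. The first schedules any $m$ calls in
length $O(L)$, provided that their durations are at most about $L/\log^3m$. It uses a
separator decomposition of depth $O(\log m)$, but lets all levels share the time axis.
To this end the calls are packed into {\em boxes}, so that each level occupies an edge
for a time proportional to its own load there, plus $O(L/\log m)$.

The second step applies to calls of duration more than $L/\lambda$. It schedules some of
them in length $O(L)$, and breaks the rest into subproblems with $O(\lambda^4)$
calls each, whatever the size of the tree. The two steps together replace $m$ by
$\mathrm{polylog}\,m$ at a cost of $O(L)$. Repeating them gives the bound $O(L\log^*n)$.
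After only two rounds the subproblems are small enough to be solved exactly, which gives
the constant ratio.

\subsection{Related Work}

Call scheduling was studied by Feldmann, Maggs, Sgall, Sleator and Tomkins \cite{FMSST95},
who obtained logarithmic ratios on trees. Erlebach and Jansen \cite{EJ97b} proved ratios
of $5$ for stars, $6$ for trees with unit durations, and $5\log|V(T)|$ for trees with
arbitrary durations. Their algorithms do not need to know the durations in advance,
whereas ours does. The problem is NP-hard even with unit bandwidths and durations
\cite{EJ97a}. On stars this case is edge coloring, so no ratio below $4/3$ is possible
unless P${}={}$NP \cite{H81}. Becchetti, Di Ianni and Marchetti-Spaccamela considered
networks with several wavelengths. They gave constant ratios for paths and rings
\cite{BDM02}, and also studied stars and trees \cite{BDM04}.

For dynamic storage allocation, the first constant ratio is due to Kierstead \cite{K88}.
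Gergov \cite{G99} proved that $\OPT\le3L$, and Buchsbaum, Karloff, Kenyon, Reingold and Thorup
\cite{BKKRT04} gave a $(2+\varepsilon)$-approximation. From \cite{BKKRT04} we take the
general plan of boxing small items and solving for the large ones exactly. The boxes
there are built for intervals on a line, and ours are built differently.
Bermond and Moataz \cite{BM19} survey spectrum assignment in trees, and give algorithms
for binary trees whose ratios depend on the demand values. On binary trees the problem is a
special case of interval coloring of chordal graphs, which has an $O(\log n)$-approximation
\cite{PPR05}.

Our lower bound borrows two ideas from constructions of geometric graphs with large
chromatic number. Its terminals act like the probes of Pawlik et al.\ \cite{P14}, and it
unfolds the choices of an adaptive adversary into one offline instance, as in the work of
Krawczyk and Walczak \cite{KW17}.

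\section{Preliminaries}
\label{sec:prel}

The {\em area} of call $j$ is $a_j=b_jd_j$. For a set $S$ of calls, $a(S)$ is its total area,
$b(S)$ is its total bandwidth, and $S(e)$ is the subset that uses the edge $e$. The set is
{\em $\ell$-bounded} if $a(S(e))\le\ell$ for all $e$, and $d_j\le\ell$ for all $j\in S$.
The symbol $L$ always denotes the load of the whole input, so every subset of $\cJ$ is
$L$-bounded. The {\em rounded duration} of $j$ is the smallest number $L2^{-i}\ge d_j$ with
$i\ge0$ an integer.

Two sets of calls {\em share an edge} if some edge is used by a call from each. Sets that share
no edge can be run in parallel. We use two published results.

\begin{theorem}[Gergov \cite{G99}]
\label{thm:gergov}
If $T$ is a path and all bandwidths are $1$, then an $\ell$-bounded set of calls can be
scheduled in length $3\ell$, in polynomial time.
\end{theorem}

\begin{theorem}[Chekuri, Mydlarz and Shepherd \cite{CMS07}]
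\label{thm:cms}
Let $k$ and $u_e$, $e\in E(T)$, be positive integers. A multiset of paths in the tree $T$
that uses each edge $e$ at most $ku_e$ times can be partitioned into $4k$ sets, each of which
uses every edge $e$ at most $u_e$ times. The running time is polynomial in the input size
and $k$.
\end{theorem}

We also need three elementary facts, which are proved in the Appendix.

\begin{lemma}
\label{lem:star}
An $\ell$-bounded set of calls whose paths have a common vertex can be scheduled in length
$10\ell$, in polynomial time.
\end{lemma}

\begin{lemma}
\label{lem:line}
If $T$ is a path, then an $\ell$-bounded set of calls with arbitrary bandwidths can be
scheduled in length $30\ell$, in polynomial time.
\end{lemma}

\begin{lemma}
\label{lem:exact}
An optimal schedule for $m$ calls can be found in time $m!$ times a polynomial in the
input size.
\end{lemma}

\section{Scheduling Short Calls}
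\label{sec:short}

For an integer $m\ge1$, let $h(m)=2\lfloor\log m\rfloor+2$. Throughout this section,
\[
h=h(m),\qquad \tau=L/h^3,\qquad M=L/h=h^2\tau,
\]
and $S\subseteq\cJ$ is a set of at most $m$ calls, each of duration at most $\tau$.
In particular, $a_j\le\tau$ for all $j\in S$. Algorithm $\Short(S,m)$ has four stages.

\myparagraph{Groups}
We split $T$ recursively into connected vertex sets, called {\em pieces}, starting with
$V(T)$. A {\em boundary edge} of a piece is an edge of $T$ with exactly one end in it.
A piece that contains no whole path $P_j$, $j\in S$, is discarded. In any other piece $C$ we
choose a {\em center} $v$ as follows.
\begin{enumerate}
\item[(a)] If $C$ has at most two boundary edges, choose $v$ so that each component of $C-v$
contains at most half of the calls contained in $C$. To find it, let each such call put a unit
weight on one of its vertices, and take a weighted centroid.
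\item[(b)] If $C$ has three boundary edges, consider their three ends in $C$, which need not
be distinct. Let $v$ be the vertex common to the three paths between pairs of these ends.
\end{enumerate}
The {\em group} of $C$ consists of the calls that are contained in $C$ and visit $v$.
The components of $C-v$ are the next pieces. Lemma~\ref{lem:pieces} shows that no other case
occurs, so the groups partition $S$.

\myparagraph{Chunks}
Consider a group with center $v$. If a call ends at $v$, extend it by a new pendant edge at
$v$ that no other call uses. Every call in the group now consists of two {\em legs}, which
leave $v$ along different edges. We refer to the edges at $v$ as {\em branches}, and give each
leg the area of its call.

Root the tree at $v$. For each branch, sort its legs by the position of their far ends in a
depth-first preorder. Cut this list into consecutive {\em chunks}, closing a chunk as soon as
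its area reaches $M$. Every chunk has area less than $2M$, and every chunk except the last has
area at least $M$. The total area on the branch is at most $hM$, so there are at most $h$
chunks. Append empty chunks until there are exactly $h$, and number them $0,\ldots,h-1$.
Each call {\em joins} the two chunks that contain its legs.

\myparagraph{Boxes}
We form two families of boxes. For each pair of chunks $A,B$, and as long as the remaining
calls that join them have area at least $\tau$, remove a subset of these calls with area in
$[\tau,2\tau)$. Each such subset is a {\em heavy box}. Let $w(A,B)<\tau$ be the area of the
calls joining $A$ and $B$ that are left over.

Next, choose a {\em shift} $\sigma_x\in\mathbb{Z}_h$ for each branch $x$, using
Lemma~\ref{lem:shifts}. Chunk number $i$ of $x$ gets the {\em label}
$i+\sigma_x\in\mathbb{Z}_h$. For each unordered pair of labels $c,c'$, possibly equal, the
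leftover calls of the group that join a chunk labeled $c$ to a chunk labeled $c'$ form a
{\em light box}.

\myparagraph{Slots}
All the heavy boxes are run first, and then all the light boxes. For each of the two families,
scan the groups so that every piece precedes the pieces inside it. Give each box the smallest
positive integer not yet given to a box of the family with which it shares an edge.
The boxes numbered $i$ run in parallel in the $i$-th time slot. Each is scheduled by
Lemma~\ref{lem:star}, which applies because its calls visit a common center.

\subsection{Analysis of \Short}

\begin{theorem}
\label{thm:short}
If $S\subseteq\cJ$ has at most $m$ calls, each of duration at most $L/h(m)^3$, then
$\Short(S,m)$ finds a schedule for $S$ of length at most $1400L$, in deterministic
polynomial time.
\end{theorem}

The first two lemmas limit the interaction between different groups.

\begin{lemma}
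\label{lem:pieces}
$(i)$ Every piece has at most three boundary edges. $(ii)$ Every edge of $T$ is used by at
most $h$ groups. $(iii)$ If a call shares an edge with the group of $C$, and belongs to a group
scanned earlier, then it uses a boundary edge of $C$.
\end{lemma}

\begin{proof}
The boundary of a component of $C-v$ consists of one edge to $v$ and some of the boundary edges
of $C$. In case (a) this gives at most three edges. In case (b) a component inherits at most
one boundary edge, so it has at most two. This proves $(i)$.

Any two pieces are nested or disjoint. Hence, the undiscarded pieces that contain a given edge
form a chain, starting with $V(T)$. At most $\lfloor\log m\rfloor+1$ of them fall under case (a),
because each of these halves the number of calls. Each piece under case (b) directly follows
one under case (a). This proves $(ii)$.

In $(iii)$, the piece of the earlier group meets $C$, and so properly contains it. The call
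therefore visits both a vertex of $C$ and the center of that piece, which lies outside $C$.
\qed
\end{proof}

A chunk {\em touches} an edge if one of its legs uses that edge.

\begin{lemma}
\label{lem:chunks}
Over all groups together, at most $3h$ chunks touch any edge of $T$.
\end{lemma}

\begin{proof}
Let $G$ be a group that uses $e$, and root the tree at its center. The legs that use $e$ are
those whose far ends lie below $e$. They are consecutive in the list of one branch. Thus every
chunk of $G$ that touches $e$, except the first and the last, has area at least $M$ and consists
only of legs that use $e$. So at most $a(G(e))/M+2$ chunks of $G$ touch $e$. Summing over at
most $h$ groups gives at most $L/M+2h=3h$.
\qed
\end{proof}

The third lemma bounds the load of the light boxes. Its proof uses the method of conditional
expectations (see \cite{R88}).

\begin{lemma}
\label{lem:shifts}
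For each group, one can find in deterministic polynomial time shifts for which every light
box is $10h\tau$-bounded.
\end{lemma}

\begin{proof}
Let $B_{y,c}$ be the chunk of branch $y$ that gets label $c$. For a nonempty chunk $A$ of
branch $x$ and a label $c$, define
\[
Y_{A,c}=\sum_{y\ne x}w(A,B_{y,c}),\qquad
\Phi_{A,c}=\prod_{y\ne x}\Big(1+\frac{w(A,B_{y,c})}{\tau}\Big).
\]
Since $2^z\le1+z$ for $0\le z\le1$, we have $2^{Y_{A,c}/\tau}\le\Phi_{A,c}$.

Suppose that the shifts are independent and uniform. For fixed $c$, the chunks $B_{y,c}$ are
then independent, and each is uniform among the $h$ chunks of its branch. As
$\sum_Bw(A,B)\le2M$,
\[
\mathbb{E}[\Phi_{A,c}]
=\prod_{y\ne x}\Big(1+\frac1{h\tau}\sum_{B\text{ in }y}w(A,B)\Big)
\le\exp\Big(\frac{2M}{h\tau}\Big)=\exp(2h)\le2^{3h}.
\]
There are at most $2m\le2^h$ nonempty chunks and $h\le2^h$ labels. Therefore
$\Phi=\sum_{A,c}\Phi_{A,c}$ has expectation at most $2^{5h}$. When some of the shifts are fixed,
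the conditional expectation of each $\Phi_{A,c}$ is still an explicit product. We can thus fix
the shifts one at a time without increasing the conditional expectation of $\Phi$. At the end
$\Phi\le2^{5h}$, and so $Y_{A,c}\le5h\tau$ for all $A$ and $c$.

Consider the light box with labels $c,c'$, and a branch $x$. A call of this box that uses $x$
either joins $B_{x,c}$ to a chunk labeled $c'$, or joins $B_{x,c'}$ to a chunk labeled $c$.
So the box has area at most $10h\tau$ on $x$. The same bound holds on every other edge, since
the calls of the group that use it all use the same branch.
\qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:short}:}
Boxes in the same slot share no edge, so the schedule is feasible. Suppose that, in one of the
two families,
\begin{itemize}
\item every box is $\ell$-bounded,
\item every box shares an edge with fewer than $\alpha$ other boxes of its own group, and
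\item every chunk contains legs from at most $\beta$ boxes.
\end{itemize}
By Lemma~\ref{lem:chunks}, at most $3h\beta$ boxes of the family use any edge of $T$. By
Lemma~\ref{lem:pieces}$(i)$ and $(iii)$, a box then shares an edge with at most $9h\beta$ boxes
of earlier groups. Hence at most $\alpha+9h\beta$ slots are used, each of length at most $10\ell$.

A heavy box has area at least $\tau$, and all its calls join the same two chunks. So a branch is
used by at most $L/\tau=h^3$ heavy boxes of its group, and a chunk contains legs from at most
$2M/\tau=2h^2$ of them. Two boxes of a group that share an edge also share a branch. We may
therefore take $\ell=2\tau$, $\alpha=2h^3$ and $\beta=2h^2$. The length is at most
$20h^3\cdot20\tau=400L$.

A group has at most $h^2$ light boxes, and each label occurs in at most $h$ of them. By
Lemma~\ref{lem:shifts} we may take $\ell=10h\tau$, $\alpha=h^2$ and $\beta=h$. The length is at
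most $10h^2\cdot100h\tau=1000L$.
\qed

\section{Approximating Call Scheduling}
\label{sec:main}

We now turn to the longer calls. Let $\lambda\ge2$ be an integer, and let $S\subseteq\cJ$
consist of calls of duration more than $L/\lambda$. Algorithm $\Reduce(S,\lambda)$ schedules
part of $S$ and divides the rest into small {\em clusters}.

It first sets aside the {\em thin} calls, those of bandwidth at most $1/(8\lambda)$. Let $S'$ be
the set of the other calls. Each of them has area more than $L/(8\lambda^2)$, so every edge is
used by at most
\[
\omega=8\lambda^2
\]
calls of $S'$.

Next, it roots $T$ and partitions the vertices into connected sets, called {\em cores}, from the
top down. The root alone is a core, of depth $0$. Let $r$ be an unassigned vertex whose parent
lies in a core $K$, and let $e_r$ be the edge from $r$ to its parent. We form a new core from $r$
and all the descendants of $r$ that are visited by calls in $S'(e_r)$. It is a {\em child} of $K$,
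and its depth is that of $K$ plus one.

A core is a union of at most $\omega$ downward paths from its top vertex. We partition it into at
most $\omega$ vertex-disjoint downward paths, called {\em chains}. An {\em edge of the core} is an
edge with both ends in it. Fewer than $\omega$ of these edges connect different chains, and we
call them {\em connectors}.

A call of $S'$ {\em belongs} to the core that contains the highest vertex of its path. The calls
that belong to a core $K$ are of three kinds.
\begin{enumerate}
\item[(1)] {\em Star calls} use no edge of $K$.
\item[(2)] {\em Line calls} use an edge of $K$, but no connector of $K$.
\item[(3)] The calls that use a connector of $K$ form the {\em cluster} of $K$.
\end{enumerate}
\Reduce\ schedules the thin, star and line calls, as explained in Lemmas~\ref{lem:thin}
and~\ref{lem:reduce}. It returns the clusters in two families, $\cF_0$ and $\cF_1$, according to
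the parity of the depth of their cores.

Algorithm \Main\ combines \Short\ with two invocations of \Reduce. The schedules built in its
steps are run one after another.

\begin{algorithm}[h]
\caption{$\Main(T,\cJ)$}
\begin{algorithmic}[1]
\STATE Let $\lambda_1=h(n)^3$ and $\lambda_2=h(64\lambda_1^4)^3$.
\STATE Let $\cJ_0=\{j: d_j\le L/\lambda_1\}$ and
$\cJ_1=\{j: L/\lambda_1<d_j\le L/\lambda_2\}$. Let $\cJ_2=\cJ\setminus(\cJ_0\cup\cJ_1)$.
\STATE Run $\Short(\cJ_0,n)$. \label{step:zero}
\STATE Run $\Reduce(\cJ_1,\lambda_1)$. For each of the two families in turn, schedule every
cluster $X$ by $\Short(X,64\lambda_1^4)$, and run these schedules in parallel. \label{step:one}
\STATE Run $\Reduce(\cJ_2,\lambda_2)$. For each of the two families in turn, schedule every
cluster optimally by Lemma~\ref{lem:exact}, and run these schedules in parallel. \label{step:two}
\end{algorithmic}
\end{algorithm}

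\subsection{Analysis of \Main}

\begin{theorem}
\label{thm:main}
\Main\ finds a schedule of length at most $2\,\OPT+4544L$, in deterministic polynomial time.
In particular, call scheduling and spectrum assignment in trees have constant-factor
approximation algorithms.
\end{theorem}

We begin with the thin calls. Their bandwidths are so small that all their duration classes can
run at the same time.

\begin{lemma}
\label{lem:thin}
Suppose that the calls in $X\subseteq\cJ$ have at most $r$ distinct rounded durations, and
bandwidths at most $1/(8r)$. Then $X$ can be scheduled in length $32L$, in time polynomial in the
input size and in $L/\min_{j\in X}d_j$.
\end{lemma}

\begin{proof}
Round each bandwidth up to a power of two, which is at most $1/(4r)$. Let $X_{D,\beta}$ be the set
of calls with rounded duration $D$ and rounded bandwidth $\beta$. Apply Theorem~\ref{thm:cms} to
each nonempty $X_{D,\beta}$, with
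\[
k=8L/D,\qquad u_e=\lfloor|X_{D,\beta}(e)|/k\rfloor+1 .
\]
Run the resulting $4k$ sets in consecutive slots of length $D$, starting at time $0$. They end by
time $4kD=32L$.

Do this for all pairs $(D,\beta)$ simultaneously. At any time, the bandwidth in use on $e$ is at
most
\[
\sum_{D,\beta}\frac{\beta D\,|X_{D,\beta}(e)|}{8L}+\sum_{D,\beta}\beta
\ \le\ \frac{4L}{8L}+r\cdot\frac2{4r}\ =\ 1 .
\]
The first sum is bounded because rounding multiplies an area by at most $4$. In the second, the
values of $\beta$ for each $D$ are distinct powers of two.
\qed
\end{proof}

\begin{lemma}
\label{lem:parity}
Calls that belong to distinct cores, whose depths have the same parity, share no edge.
\end{lemma}

\begin{proof}
The path of a call that belongs to $K$ consists of one or two downward paths that start in $K$.
If such a path leaves $K$, it does so along the edge $e_r$ above the top vertex $r$ of a child
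core. By the definition of that core, the rest of the path stays in it. Thus, the lower end of every
edge of the call lies in $K$ or in a child of $K$.

It follows that an edge whose lower end lies in a core $K'$ is used only by calls that belong to
$K'$ or to its parent. The depths of these two cores have different parities.
\qed
\end{proof}

\begin{lemma}
\label{lem:reduce}
$\Reduce(S,\lambda)$ schedules all the calls outside the clusters in length $172L$, in time
polynomial in the input size and $\lambda$. Every cluster has at most $64\lambda^4$ calls, and
distinct clusters of the same family share no edge.
\end{lemma}

\begin{proof}
A core has fewer than $\omega$ connectors, each used by at most $\omega$ calls. So a cluster has
at most $\omega^2=64\lambda^4$ calls. Clusters of the same family share no edge, by
Lemma~\ref{lem:parity}. The calls of $S$ have at most $\lambda$ rounded durations, so
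Lemma~\ref{lem:thin} with $r=\lambda$ schedules the thin calls in length $32L$.

Now fix a core $K$. For an edge $e$ of $T$, let $\pi(e)$ be a vertex of $K$ nearest to $e$. If $e$
is an edge of $K$, take either end. Since $K$ is connected,
\begin{equation}
\label{eq:proj}
\text{every path that meets $K$ and uses $e$ visits $\pi(e)$.}
\end{equation}
Also, a path that meets $K$ does so in a subpath.

A star call meets $K$ in a single vertex. By (\ref{eq:proj}), star calls that meet $K$ in different
vertices share no edge. Applying Lemma~\ref{lem:star} at all vertices of $K$ in parallel schedules
the star calls in length $10L$.

A line call meets $K$ in a subpath of one chain, and this subpath has at least one edge. For each
chain, build an auxiliary path network with one edge for each {\em vertex} of the chain. In it, a
line call uses the edges that correspond to the vertices it visits. A line call that visits a vertex
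of the chain uses one of the at most two chain edges at that vertex. So the auxiliary instance is
$2L$-bounded, and Lemma~\ref{lem:line} schedules it in length $60L$. Run these schedules in
parallel for all chains of $K$. At any time, the running calls that visit a given vertex of $K$ have
total bandwidth at most $1$. By (\ref{eq:proj}), the same holds for every edge of $T$.

The star and line calls of one core thus take length $70L$. By Lemma~\ref{lem:parity}, we can run
all the cores of even depth in parallel, and then all the cores of odd depth. The total length is
$32L+2\cdot70L=172L$.
\qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Step~\ref{step:zero} takes length at most $1400L$, by Theorem~\ref{thm:short}. In
Step~\ref{step:one}, a cluster has at most $m=64\lambda_1^4$ calls, each of duration at most
$L/\lambda_2=L/h(m)^3$. So Theorem~\ref{thm:short} applies to it, and the step takes length at most
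$172L+2\cdot1400L$. A cluster in Step~\ref{step:two} is a subset of $\cJ$, and hence its optimum is
at most $\OPT$. This step takes length at most $172L+2\,\OPT$. The sum is $2\,\OPT+4544L$.

For the running time, $\lambda_1=O(\log^3n)$ and $\lambda_2=O((\log\log n)^3)$. A cluster in
Step~\ref{step:two} therefore has $m=O((\log\log n)^{12})$ calls, and
$m!\le2^{m\log m}=n^{o(1)}$.\footnote{This estimate takes effect only for extremely large $n$. One
may instead use Theorem~\ref{thm:upper} whenever some cluster has $m!>n$. This happens only for $n$
below an absolute constant, so the ratio remains constant.}
\qed

\subsection{Other Network Models}

\begin{corollary}
Call scheduling in trees has a constant-factor approximation in each of the following models.
\begin{enumerate}
\item[$(i)$] Calls are directed, and each edge has capacity $1$ in each direction.
\item[$(ii)$] Each call must also be given one of $k$ wavelengths, where $k$ is part of the input.
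Calls with a common edge and a common wavelength may not overlap in time.
\item[$(iii)$] Calls have release times, and each call becomes known, with its duration, only when
it is released.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho$ be the ratio in Theorem~\ref{thm:main}, and let $\OPT'$ be the optimum in the model at
hand.

$(i)$ Ignore the directions, except when solving the clusters in Step~\ref{step:two}. The proof of
Lemma~\ref{lem:exact} applies to the directed model unchanged. A feasible undirected schedule is
also feasible with directions, and the undirected load satisfies $L\le2\,\OPT'$. The length is thus
at most $2\,\OPT'+4544L=O(\OPT')$.

$(ii)$ Running the wavelengths one after another shows that the instance with unit bandwidths has a
schedule of length $k\,\OPT'$. Compute one of length $H\le\rho k\,\OPT'$. If a call starts in
$[iH/k,(i+1)H/k)$, give it wavelength $i$ and start it $iH/k$ earlier. The length is at most
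$H/k+\max_jd_j\le(\rho+1)\OPT'$.

$(iii)$ Use batches, as in \cite{SWW95}: whenever no batch is in progress, schedule all the waiting
calls by \Main. Each batch has length at most $\rho\,\OPT'$. After the last release, which occurs by
time $\OPT'$, only the batch in progress and one more remain. The length is at most
$(2\rho+1)\OPT'$.
\qed
\end{proof}

\section{Makespan versus Load}
\label{sec:load}

Only the last step of \Main\ is charged to $\OPT$ rather than to $L$. This section shows that
avoiding it costs a factor of at most $O(\log^*n)$, and that some unbounded factor is necessary.

\begin{theorem}
\label{thm:upper}
A schedule of length $O(L(1+\log^*n))$ can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
Let $\lambda_1=h(n)^3$ and $\lambda_{i+1}=f(\lambda_i)$, where
$f(\lambda)=h(64\lambda^4)^3\le(8\log\lambda+14)^3$. We have $f(\lambda)<\lambda$ for
$\lambda\ge2^{24}$, and $f(f(\lambda))\le\log\lambda$ for all sufficiently large $\lambda$. So the
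first index $t$ with $\lambda_t<2^{24}$ is $O(1+\log^*n)$.

\Short\ schedules the calls with $d_j\le L/\lambda_1$ in length $O(L)$. For each $i<t$, the calls
with $L/\lambda_i<d_j\le L/\lambda_{i+1}$ are scheduled in length $O(L)$, exactly as in
Step~\ref{step:one} of \Main.

The remaining calls have at most $24$ rounded durations $D$, and we treat each separately. The calls
of bandwidth at most $1/8$ take length $32L$, by Lemma~\ref{lem:thin} with $r=1$. Each of the others
has area more than $D/16$, so at most $16L/D$ of them use any edge. Theorem~\ref{thm:cms} with
$u_e=1$ partitions them into $64L/D$ sets of edge-disjoint calls. These take length $64L$ in total.
\qed
\end{proof}

\subsection{A Lower Bound}

A path in a rooted tree is {\em vertical} if one of its ends is an ancestor of the other.

\begin{theorem}
\label{thm:lower}
For every integer $C\ge1$ there is an instance with $L\le3$, $\OPT>C$ and $\log^{**}n=O(C)$. Its
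tree is binary, its paths are vertical, its bandwidths are $1$, and its durations are powers of two.
\end{theorem}

After the durations are scaled to integers, this is an instance of spectrum assignment.

We construct instances $G_0,G_1,\ldots$, each with a root and a nonempty set of marked vertices,
called {\em terminals}. The instance $G_0$ has no calls and one vertex, which is both the root and a
terminal.

Let $t\ge1$, and let $x_1,\ldots,x_N$ be the terminals of $G_{t-1}$. Give each letter
$i\in\{1,\ldots,N\}$ the weight $w_i=2^{-t-i}$. The weight $w(u)$ of a word $u$ is the sum of the
weights of its letters. Let $U$ be the finite set of words of weight less than $1$, including the
empty word $\epsilon$. For $u\in U$, define recursively a sequence of new vertices,
\[
Q(u)=v_u,\ Q(u1),\ z_{u,1},\ Q(u2),\ z_{u,2},\ \ldots,\ Q(uN),\ z_{u,N},
\]
where $Q(ui)$ is empty if $ui\notin U$. The instance $G_t$ has three parts.
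\begin{enumerate}
\item[(1)] The {\em spine} is a path through the vertices of $Q(\epsilon)$, in order. Its last
vertex is the root of $G_t$.
\item[(2)] For each $u\in U$ there is a copy $G^u$ of $G_{t-1}$, with all its calls. Its root is
joined by an edge to $v_u$. The terminals of $G_t$ are the terminals of all these copies.
\item[(3)] For each $u\in U$ and each letter $i$ there is a new call $c(u,i)$, of duration $w_i$ and
bandwidth $1$. It runs from the terminal $x_i$ of $G^u$ to $z_{u,i}$.
\end{enumerate}
Every vertex has at most two children, and all paths are vertical.

\begin{lemma}
\label{lem:lowload}
In $G_t$, the calls that use any edge have total duration at most $3-2^{-t}$.
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=0$ is trivial. For each $u$, the calls $c(u,\cdot)$ have total
duration less than $2^{-t}$. They are the only new calls on the edges of $G^u$ and on the edge that
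joins it to $v_u$. On these edges the total is at most $3-2^{-(t-1)}+2^{-t}=3-2^{-t}$.

For a spine edge $e$, let $u$ be the longest word such that both ends of $e$ lie in $Q(u)$. A call
$c(u',\cdot)$ can use $e$ only if $u'$ is a prefix of $u$. Suppose that $u'i$ is a prefix of $u$.
Then $e$ lies in $Q(u'i)$, so $c(u',i')$ uses $e$ only if $i'\ge i$. These calls have total duration
less than $2w_i$. Adding over the prefixes, and including the calls $c(u,\cdot)$, we get at most
$2w(u)+2^{-t}\le3-2^{-t}$.
\qed
\end{proof}

Fix a schedule for one of these instances, $G$. The {\em shadow} of a terminal $x$ in $G$ is the union
of the execution intervals of the calls of $G$ that share an edge with the path from $x$ to the root
of $G$. If $G'$ is a copy of an earlier instance inside $G$, the schedule restricts to $G'$, and the
shadow of a terminal in $G'$ is contained in its shadow in $G$. We write $|Z|$ for the measure of a
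set $Z$ of times.

\begin{lemma}
\label{lem:eliminate}
Fix a schedule for $G_t$, where $t\ge1$, and a finite union of intervals $Z$. If every shadow in $G_t$
has measure less than $|Z|+1$, then in some copy $G^u$ no shadow contains $Z$.
\end{lemma}

\begin{proof}
Suppose that for every $u\in U$ there is a letter $i(u)$ such that the shadow of $x_{i(u)}$ in $G^u$
contains $Z$. The call $c(u,i(u))$ uses the whole path from this terminal to the root of $G^u$. Its
execution interval is therefore disjoint from $Z$.

Start with $u_0=\epsilon$, and let $u_{q+1}$ be $u_q$ followed by the letter $i(u_q)$. Stop at the
first $p$ with $w(u_{p+1})\ge1$. The calls $c(u_q,i(u_q))$, $0\le q\le p$, have total duration at
least $1$. They all use the spine edge $e$ from $v_{u_p}$ to its successor. This is immediate for
$q=p$. For $q<p$, the vertex $v_{u_p}$ lies in $Q(u_{q+1})$, and so lies strictly between $v_{u_q}$
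and $z_{u_q,i(u_q)}$. Hence these calls have pairwise disjoint execution intervals, all outside $Z$.

Now consider the terminal $x_{i(u_p)}$ of $G^{u_p}$. Its path to the root of $G_t$ uses $e$. So its
shadow in $G_t$ contains all these intervals as well as $Z$, and has measure at least $|Z|+1$. This
contradicts the assumption.
\qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:lower}:}
Let $s_t$ be $t+2$ plus the number of vertices and calls in $G_t$. Define
\[
t_0=0,\qquad t_{k+1}=t_k+2^{4Cs_{t_k}} .
\]
We claim that every schedule for $G_{t_k}$ of length at most $C$ has a shadow of measure at least
$k/2$. This is trivial for $k=0$. Assume it for $k$, and write $s=s_{t_k}$ and $m=2^{4Cs}$.

Divide $[0,C)$ into $4Cs$ cells of length $1/(4s)$. List all the unions of cells that have measure at
least $(k-1)/2$ as $Z_1,\ldots,Z_m$, with repetitions if needed. We only use $k\le2C$, so such unions
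exist. A shadow in $G_{t_k}$ is a union of at most $s$ intervals, so at most $2s$ cells are partly
covered by it. Thus, a shadow in $G_{t_k}$ of measure at least $k/2$ contains some $Z_q$.

Suppose that some schedule for $G_{t_{k+1}}$ has length at most $C$, and that all its shadows have
measure less than $(k+1)/2$. The same then holds in every copy nested in it, and
$(k+1)/2\le|Z_q|+1$ for all $q$. By Lemma~\ref{lem:eliminate}, there is a copy of $G_{t_{k+1}-1}$ in
which no shadow contains $Z_1$. Inside it, there is a copy of $G_{t_{k+1}-2}$ in which no shadow
contains $Z_2$. No shadow in this copy contains $Z_1$ either, since shadows only shrink. After $m$
steps we reach a copy of $G_{t_k}$ in which no shadow contains any $Z_q$. This contradicts the
induction hypothesis, and proves the claim for all $k\le2C+1$.

A shadow in a schedule of length at most $C$ has measure at most $C$. Hence $G_{t_{2C+1}}$ has
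$\OPT>C$. By Lemma~\ref{lem:lowload}, its load is at most $3$.

It remains to bound its size. Write $s=s_{t-1}\ge3$. In the construction of $G_t$, words have length
less than $2^{t+N}\le2^s$, so $|U|\le2^{s2^s}$. Each word contributes at most $3s$ vertices and
calls. Therefore $s_t\le2^{2^{2^s}}$, and $\log^*s_t\le3t+O(1)$. Let $y_k=\max\{t_k,C\}$. The
recurrence for $t_k$ gives $\log^*y_{k+1}=O(y_k)$, and so
$\log^{**}y_{k+1}\le\log^{**}y_k+O(1)$. Thus $\log^{**}y_{2C+1}=O(C)$. The number $n$ of calls in
$G_{t_{2C+1}}$ satisfies $\log^*n=O(y_{2C+1})$, so $\log^{**}n=O(C)$.
\qed

\appendix

\section{Stars, Paths and Small Instances}

The first proof is the usual list scheduling argument \cite{CGJL85,EJ97b}. The second peels off
layers of intervals, as is done in wavelength assignment on a line \cite{KR05}. The third is folklore.

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:star}:}
Let $v$ be the common vertex. The calls that use a given edge all use the same edge at $v$, so it
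suffices to respect the capacities of the edges at $v$. Each call uses at most two of them.

Schedule first the calls of bandwidth more than $1/2$, and then the others. In each class, at time $0$
and whenever a call ends, start waiting calls until no further one fits. In both classes, while a call
waits, more than half of the capacity is in use on one of its edges at $v$. An edge is in this state for
a total time of at most $2\ell$. So each call starts by time $4\ell$, and each class ends by time
$5\ell$.
\qed

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:line}:}
Let $S$ be the set of calls, and let $W\subseteq S$ consist of those of bandwidth more than $1/4$. Round
the other durations up to the form $\ell2^{-i}$, $i\ge0$, and let $S_D$ be the set of calls rounded to
$D$. Partition each $S_D$ into {\em layers} as follows. While the set $X$ of remaining calls is
nonempty, remove from it an inclusion-minimal subset $R$ such that
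\[
b(R(e))\ge\min\{b(X(e)),1/4\}\quad\text{for all edges }e .
\]
At most $4b(S_D(e))+1$ layers of $S_D$ use an edge $e$.

Call an edge $e$ {\em low} for a layer $R$ if $b(R(e))<1/2$. By minimality, every call of $R$ uses a low
edge. If $f$ is not low, every call in $R(f)$ thus uses the nearest low edge to the left of $f$ or the
nearest one to its right. Hence $b(R(f))<1$ for all $f$, and all the calls of a layer can run together.

Replace each layer of $S_D$ by calls of bandwidth $1$ and duration $D$, one for each maximal subpath
covered by the layer. Raise the bandwidths in $W$ to $1$. A schedule for the new instance yields one for
$S$ of no greater length. In the new instance, the total duration on an edge $e$ is at most
\[
4a(W(e))+\sum_DD\big(4b(S_D(e))+1\big)\le8a(S(e))+2\ell\le10\ell .
\]
Theorem~\ref{thm:gergov} now gives a schedule of length at most $30\ell$.
\qed

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:exact}:}
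Try every ordering of the calls. Start each call at the earliest time, not before the start of its
predecessor, at which enough capacity is free on its path. From that time on, the bandwidth used by the
earlier calls can only decrease, so the schedule is feasible. Only the predecessor's starting time and the
completion times need to be tested.

Consider the ordering by the starting times $s_j^*$ of an optimal schedule. We show by induction that
$s_j\le s_j^*$. Every earlier call $i$ has $s_i\le s_i^*\le s_j^*$. If $i$ runs at time $s_j^*$ in our
schedule, then it also runs at that time in the optimal schedule. Hence call $j$ fits at time $s_j^*$.
\qed

\end{document}
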